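# A graphical criterion for the sample size needed to bound a total effect in causal linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graphical criteria can decide whether a total causal effect is identified and which of its estimators is asymptotically efficient. Neither answer says whether a given number of observations is enough, which is the first question to settle when variables outnumber observations. We settle it for Gaussian causal linear models. For every acyclic graph, with or without hidden confounding, and for single and joint interventions, we determine the smallest sample size at which any method can return a valid and almost surely bounded confidence set for the total effect. This threshold depends only on the graph and can be computed in polynomial time. It is given by a finite sample version of the hedges of identification theory, built on a counting condition from combinatorial rigidity. From the threshold on, an explicit confidence set is bounded, even if no adjustment regression can be fitted. Below it, every valid confidence set is unbounded with positive probability, and no test can uniformly distinguish a zero effect from an arbitrarily large one.

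## 1 Introduction

A causal graph carries a great deal of statistical information about a total effect. It determines whether the effect is identified from the observational distribution (Tian and Pearl, 2002; Shpitser and Pearl, 2006). In causal linear models it also singles out an adjustment set of smallest asymptotic variance (Henckel, Perković and Maathuis, 2022). The latter result has been carried over to non-parametric estimators (Rotnitzky and Smucler, 2020) and, in part, to hidden variables (Runge, 2021; Smucler et al., 2022). Guo and Perković (2022) showed that without hidden variables, recursive least squares is efficient among regular estimators based on the sample covariance.

These results treat the sample as large relative to the graph. The optimal adjustment set, however, may have more members than there are observations, and so may every other valid adjustment set. This raises a question that comes before efficiency: given the graph and $n$ observations, can any method place a finite bound on the total effect?

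For particular methods the answer is known. Least squares adjustment needs at least as many observations as regressors, and Rutsch et al. (2025) compare adjustment sets by their finite sample error in this range. Drton et al. (2019) found the sample size at which the likelihood of a mixed graph model becomes bounded. That threshold concerns the whole model, and it is neither necessary nor sufficient for bounding a given effect.

Impossibility results for all methods are known in particular models. Gleser and Hwang (1987) and Dufour (1997) showed that valid confidence sets in errors-in-variables and instrumental variable models must be unbounded with positive probability, at every sample size. Cai and Guo (2017) and Bradic et al. (2022) give lower bounds for a coefficient in a high-dimensional regression. Zhao (2026) studies the length of valid intervals when the graph is uncertain and its size is fixed. To our knowledge, no necessary and sufficient condition in terms of the graph and the sample size was available, even for directed acyclic graphs (DAGs).

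We provide such a condition. Our first step is to define $n$-hedges, which are node sets that can conceal an effect from $n$ observations (Definition 3.2). They determine a number $n^*$ that can be computed in polynomial time (Proposition 3.3). Our main result is that an almost surely bounded confidence set exists if and only if $n\ge n^*$ (Theorems 3.5 and 3.6). The threshold can equal two in graphs where all valid adjustment sets are arbitrarily large. It can also arise from several regressions that are each too large to fit but constrain one another (Example 3.8).

We draw two consequences for hidden variables. First, we characterize the graphs in which no sample size suffices, which extends the phenomenon of Gleser, Hwang and Dufour to all acyclic graphs (Corollary 3.9). Second, we show that with $n$ observations, a confounder made up of at least $n$ measured components might as well be hidden (Corollary 3.10).

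The results concern whether the effect can be bounded. They do not give the best possible length of the bound, a point we return to in Section 4. All proofs are in the Supplement.

Our arguments build on several existing ideas. The node deletion procedure is modeled on the identification algorithm of Tian and Pearl (2002). For large $n$, our hedges become the subgraphs that Drton, Foygel and Sullivant (2011) showed to obstruct global identifiability; see also Shpitser, Evans and Richardson (2018). The counting condition is that of Whiteley (1989), whose theorem on lifting pictures to polyhedral scenes is the main external result we use. Rigidity theory has entered statistics before, through maximum likelihood thresholds of undirected graphs (Gross and Sullivant, 2018; Bernstein et al., 2024).

## 2 Preliminaries

**Graphs.** Let $\mathcal G$ be a graph on a set $\mathbf V$ of $p$ nodes, with directed edges ($\to$), bidirected edges ($\leftrightarrow$) and no directed cycles. Bidirected edges represent hidden confounding, and a DAG has none. We fix a topological order $<$. We write $\mathrm{pa}$ for parents and $\mathrm{an}$ for ancestors, with $v\in\mathrm{an}(v)$.

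**Districts and families.** The *districts* of a node set $A$ are its connected components with respect to the bidirected edges inside $A$. The *family* of a district $D$ is $F(D)=D\cup\mathrm{pa}(D)$, where parents are taken in all of $\mathcal G$. In a DAG, every district is a single node.

**Causal linear model.** The random vector $V=(V_u)_{u\in\mathbf V}$ is generated by
$$V_u=\sum_{w\in \mathrm{pa}(u)}\alpha_{uw}V_w+\epsilon_u,\qquad \epsilon\sim\mathcal N(0,\Omega).$$
Here $\Omega$ is positive definite, and its off-diagonal entry $\Omega_{uw}$ is zero unless $u\leftrightarrow w$. We write $\theta=((\alpha_{uw}),\Omega)$, denote the set of all such parameters by $\Theta$, and let $\Sigma_\theta$ be the covariance matrix of $V$. With $e_u$ the unit vectors of $\mathbb R^{\mathbf V}$, put
$$r_u=e_u-\sum_{w\in\mathrm{pa}(u)}\alpha_{uw}e_w,\qquad\text{so that}\quad r_u\cdot V=\epsilon_u .$$

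**Total effects and causal nodes.** Let $\mathbf X$ and $\mathbf Y$ be disjoint node sets. For $x\in\mathbf X$, define $h^x\in\mathbb R^{\mathbf V}$ by
$$h^x_x=1,\qquad h^x_u=0\ \ (u\in\mathbf X\setminus\{x\}),\qquad r_u\cdot h^x=0\ \ (u\notin\mathbf X).$$
The *total effect* of the joint intervention on $\mathbf X$ is the matrix $\tau=\tau(\theta)$ with entries $\tau_{yx}=h^x_y$, $y\in\mathbf Y$. Thus $\tau_{yx}$ is the sum, over directed paths from $x$ to $y$ with no other node in $\mathbf X$, of the products of the edge coefficients. As in Henckel et al. (2022), the *causal nodes* $\mathrm{cn}=\mathrm{cn}(\mathbf X,\mathbf Y,\mathcal G)$ are the nodes outside $\mathbf X$ that lie on such paths.

**Data and confidence sets.** The data matrix $M\in\mathbb R^{n\times\mathbf V}$ has $n\ge1$ independent rows distributed as $V$. Its columns are $m_u$ and its law is $P_\theta$. Fix $\alpha\in(0,1)$. A *confidence set* is a map $M\mapsto C(M)$ with a Borel graph. It is *valid on* $\Theta'\subseteq\Theta$ if $P_\theta(\tau(\theta)\in C(M))\ge1-\alpha$ for all $\theta\in\Theta'$. It is *valid* if it is valid on $\Theta$.

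## 3 Main Results

### 3.1 Hedges at a given sample size

The data limit the variance of each variable from above. A very large total effect is compatible with these limits only if large terms cancel. Cancellation requires nearly exact linear relations among the variables, and the data must satisfy these relations too. Among at most $n$ variables no such relation fits the data, whereas among $n+1$ variables one always does. What matters is whether relations within different families can cancel one another. This depends on how much the families overlap.

**Definition 3.1.** An *incidence* of a node set $A$ is a pair $(D,w)$, where $D$ is a district of $A$ and $w\in F(D)$. For a non-empty set $J$ of incidences, let $k(J)$ be the number of districts occurring in $J$. Let $s(J)$ be $|J|$ minus the number of nodes occurring in $J$. We call $J$ *$n$-overloaded* if
$$s(J)>n\,(k(J)-1).$$
An *$n$-circuit* is an $n$-overloaded set with no $n$-overloaded proper subset.

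The number $s(J)$ counts repeated occurrences of nodes. For example, two families that share $n+1$ nodes give an $n$-circuit.

**Definition 3.2.** Let $u\in A$, and let $D$ be its district in $A$. We call $u$ *$n$-tied* in $A$ if $u$ has a child in $D$, or if $(D,u)$ belongs to an $n$-circuit of incidences of $A$. Otherwise $u$ is *$n$-free* in $A$.

A set $H\ni v$ is an *$n$-hedge with root $v$* if every node of $H\setminus\{v\}$ is $n$-tied in $H$.

The set $\{v\}$ is always an $n$-hedge. Following the terminology of Shpitser and Pearl (2006), we call $H$ a *C-tree with root $v$* if it is a single district and each of its nodes has a directed path to $v$ inside $H$.

**Proposition 3.3.** *Let $v$ be a node.*

1. *There is a largest $n$-hedge $H_n(v)$ with root $v$. It is obtained from $A=\mathrm{an}(v)$ by repeatedly deleting a node other than $v$ that is $n$-free in the current set, until none is left.*
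2. *We have $H_{n+1}(v)\subseteq H_n(v)$. For $n\ge p$, the $n$-hedges are exactly the C-trees.*
3. *The set $H_n(v)$ can be computed in time polynomial in $p$.*

**Definition 3.4.** The *threshold* of $(\mathbf X,\mathbf Y)$ in $\mathcal G$ is
$$n^*=\min\{n\ge1:\ H_n(v)\cap\mathbf X=\emptyset\ \text{ for all } v\in\mathrm{cn}\},$$
with $n^*=\infty$ if there is no such $n$.

By Proposition 3.3, either $n^*\le p$ or $n^*=\infty$, and $n^*$ can be computed in polynomial time.

### 3.2 The sample size threshold

We first describe a confidence set. Let $a$ be the $(1-\alpha/2)$-quantile of the largest eigenvalue of a $p\times p$ Wishart matrix with $n$ degrees of freedom and identity scale. Let $1/b$ be the $\alpha/(2p)$-quantile of $\chi^2_n$. Define
$$\Theta(M)=\{\theta\in\Theta:\ M^TM\preceq a\,\Sigma_\theta,\ \ (\Sigma_\theta)_{uu}\le b\,\|m_u\|^2\ \text{ for all }u\}$$
and
$$C^*(M)=\{\tau(\theta):\theta\in\Theta(M)\}.$$

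**Theorem 3.5.** *The confidence set $C^*$ is valid for every $n$. Moreover:*

1. *If $n\ge n^*$, then $C^*(M)$ is almost surely bounded under every $\theta\in\Theta$. A bounded box containing it can be computed with a number of arithmetic operations and square roots that is polynomial in $n$ and $p$.*
2. *If $n^*<\infty$, then for fixed $\mathcal G$ and $\theta$ the diameter of $C^*(M)$ is $O_P(n^{-1/2})$ as $n\to\infty$.*

Below the threshold every method fails. This remains true if we assume away all collinearity among $n$ or fewer variables. Let $\Theta_K$ be the set of $\theta\in\Theta$ for which every principal submatrix of $\Sigma_\theta$ of order at most $n$ has its eigenvalues in $[1/K,K]$.

**Theorem 3.6.** *If $n<n^*$, there are $K<\infty$, $x\in\mathbf X$ and $y\in\mathbf Y$ such that the following statements hold.*

1. *Every confidence set $C$ that is valid on $\Theta_K$ satisfies*
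$$P_\theta(C(M)\text{ is unbounded})>0\ \text{ for all }\theta\in\Theta,\qquad \sup_{\theta\in\Theta_K}P_\theta(C(M)\text{ is unbounded})\ge1-\alpha .$$
2. *For every $\gamma\neq0$ and every test of $\tau_{yx}=0$ against $\tau_{yx}=\gamma$ within $\Theta_K$, the suprema of the two error probabilities sum to at least one.*
3. *For every estimator $\hat\tau$ and every $R<\infty$, we have $\sup_{\theta\in\Theta_K}P_\theta(|\hat\tau-\tau_{yx}|>R)=1$.*

Together, the two theorems show that **a valid and almost surely bounded confidence set for $\tau$ exists if and only if $n\ge n^*$.**

### 3.3 Comparison with least squares

Each familiar regression method gives an upper bound on the threshold.

**Corollary 3.7.** *If $\mathbf Z$ is a valid adjustment set, then $n^*\le|\mathbf X|+|\mathbf Z|$. If $\mathcal G$ is a DAG and $\mathrm{cn}\ne\emptyset$, then $n^*\le\max_{v\in\mathrm{cn}}|\mathrm{pa}(v)|$.*

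Both bounds can be far from the truth.

**Example 3.8.** Let $U_1,U_2,U_3$ be disjoint sets of $d\ge1$ parentless nodes. Table 1 lists four DAGs with treatment $x$ and outcome $y$. In each of them $y$ is the only causal node, and the two bounds of Corollary 3.7 agree at their best.

| | Parent sets | Best bound from Corollary 3.7 | $n^*$ |
|---|---|---|---|
| (a) | $x\leftarrow U_1$; $\ y\leftarrow x,U_1$ | $d+1$ | $d+1$ |
| (b) | $w\leftarrow U_1,U_2$; $\ x\leftarrow w,U_1$; $\ y\leftarrow x,U_2$ | $d+1$ | $d+1$ |
| (c) | $w\leftarrow U_1,U_2$; $\ z\leftarrow w$; $\ x\leftarrow z,U_1$; $\ y\leftarrow x,U_2$ | $d+1$ | $2$ |
| (d) | $w\leftarrow U_1,U_2$; $\ x\leftarrow w,U_1,U_3$; $\ y\leftarrow x,U_2,U_3$ | $2d+1$ | $\lceil 3d/2\rceil+1$ |

*Table 1: Thresholds of four DAGs. The values are verified in Section E.*

In (a) and (b), no method needs fewer observations than adjustment does.

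Graph (c) differs from (b) only by the node $z$ between $w$ and $x$. At $n=2$ the node $z$ is free. Deleting it frees $w$, and deleting $w$ frees $x$. So the repeated deletion in Proposition 3.3 is essential.

In (d), each of $w$, $x$ and $y$ has at least $2d$ parents. Their three families have $3d+2$ repeated occurrences, and these are overloaded only if $3d+2>2n$. For $n^*\le n\le2d$, neither an adjustment estimator nor recursive least squares is defined, yet the effect can be bounded.

### 3.4 Hidden variables

With hidden confounding the threshold may be infinite. The next result says when. It is the counterpart, for a single total effect, of the criterion of Drton, Foygel and Sullivant (2011) for the whole parameter $\theta$.

**Corollary 3.9.** *The following are equivalent.*

1. *$n^*<\infty$.*
2. *No C-tree whose root is a causal node meets $\mathbf X$.*
3. *On all of $\Theta$, $\tau(\theta)$ is a function of $\Sigma_\theta$.*
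4. *There is a smooth function $\varphi$ on the positive definite matrices such that $\tau(\theta)=\varphi(\Sigma_\theta)$ for all $\theta\in\Theta$.*

Hence an effect that is identified for almost all parameters, but not for all, has no valid and almost surely bounded confidence set at any sample size. In the instrumental variable graph $z\to x\to y$, $x\leftrightarrow y$, the set $\{x,y\}$ is a C-tree, and we recover the known impossibility result. The likelihood of this graph is already bounded at $n=3$.

We can also compare hidden confounders with measured ones. Let $\mathcal G^{(m)}$ be the DAG obtained from $\mathcal G$ by replacing each edge $u\leftrightarrow w$ with $m$ new, observed, parentless nodes, each a parent of $u$ and of $w$.

**Corollary 3.10.** *For every $m\ge1$,*
$$\min\{n^*(\mathcal G),\,m+1\}\le n^*(\mathcal G^{(m)})\le n^*(\mathcal G).$$

For $n\le m$, the effect can therefore be bounded using the new variables if and only if it can be bounded without them.

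## 4 Discussion

We have determined, for every acyclic graph and every sample size, whether a total effect can be bounded by any method. Hidden confounders and large overlaps between families enter the answer in parallel, as the two ways in which a node can be tied.

Some of our conventions can be relaxed.

- **Unknown means.** For $n\ge2$, the condition becomes $n\ge n^*+1$. An orthogonal transformation splits the sample into its mean and $n-1$ independent centered rows, to which Theorem 3.5 applies. For the converse, extend the priors of Section D by drawing the mean vector from $\mathcal N(0,cI-\Sigma_\theta/n)$ with $c>pK$. The sample mean is then $\mathcal N(0,cI)$, independently of $\theta$ and of the centered rows.
- **Log-concave errors.** The threshold is unchanged if $\epsilon$ may have any centered log-concave distribution with covariance $\Omega$. This model contains the Gaussian one, so no bounded set is valid below $n^*$. For $n\ge n^*$, take $a=2np/\alpha$ and $b=(4p/\alpha)^2$. Validity follows from Markov's inequality and the fact that a log-concave density with variance one is at most one (Lovász and Vempala, 2007). The proof of boundedness is unchanged.
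- **Partially directed graphs.** Suppose that $\tau$ is identified in a CPDAG or maximal PDAG. All represented DAGs then define the same Gaussian model and the same target, so they have the same threshold.

Our results have limits. Near $n^*$, the set $C^*$ may be very large, and the box in Theorem 3.5 is crude. We do not claim that the effect can be estimated accurately as soon as it can be bounded. Below $n^*$, the probability of an unbounded set is positive at every parameter, but it may be small at a given one. The sample size needed for a prescribed accuracy, such as that of the optimal adjustment set, remains open. So do graphs with feedback loops.

---

# Supplement

## A Graphical preliminaries and existing results

### A.1 Existing results

We call $M$ *generic* if its entries are algebraically independent over $\mathbb Q$. Lebesgue-almost every matrix is generic. To each incidence $(D,w)$ of a set $A$ we attach the linear form
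$$f_{D,w}(\lambda,\ell)=\lambda_w-\langle\ell_D,m_w\rangle .$$
Its unknowns are $\lambda\in\mathbb R^{\mathbf V}$ and one vector $\ell_D\in\mathbb R^n$ for each district of $A$.

**Theorem A.1** (Whiteley, 1989; restated as Theorem 2.1 in Lundqvist et al., 2026). *Let $M$ be generic and let $J$ be a set of incidences. The forms $f_{D,w}$, $(D,w)\in J$, are linearly independent if and only if $J$ has no $n$-overloaded subset.*

In Whiteley's language, districts are faces and nodes are vertices. His condition is $|J'|\le\#\text{vertices}+n\,\#\text{faces}-n$ for all non-empty $J'\subseteq J$. He normalizes the last coordinate of each $m_w$ to one, which only rescales the forms and the unknowns $\lambda_w$. For $n=1$, the theorem says that the edges of a bipartite graph are independent exactly when they form a forest.

The next fact is standard, and we include a proof for completeness.

**Lemma A.2.** *Let $\mu$ be a probability measure with a density on an open set $U\subseteq\mathbb R^j$. Let $\Phi_\eta:U\to\mathbb R^k$ be jointly smooth in $\eta\in\mathbb R$ and its argument. Suppose that the derivative of $\Phi_0$ is surjective almost everywhere. Then the image of $\mu$ under $\Phi_0$ has a density, and the images under $\Phi_\eta$ converge to it in total variation as $\eta\to0$.*

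*Proof.* Near a point where the derivative is surjective, append $j-k$ coordinate functions to $\Phi_\eta$ to obtain a map $\Psi_\eta$ whose derivative is invertible at $\eta=0$. By the inverse function theorem, the point has a neighborhood on which $\Psi_\eta$ is a diffeomorphism for all small $\eta$, with an inverse that depends smoothly on $\eta$.

Suppose first that $\mu$ has a continuous density with compact support in this neighborhood. The change of variables formula and Scheffé's lemma give both claims for $\Psi_\eta$. They follow for $\Phi_\eta$ by projection.

Finite mixtures of such measures approximate any $\mu$ with a density in total variation, and taking images does not increase total variation distance. The general case follows. $\square$

### A.2 Stresses and circuits

A *stress* of $A$ for $M$ is a tuple $\rho=(\rho_D)$ of vectors in $\mathbb R^{\mathbf V}$, indexed by the districts of $A$, such that
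$$\operatorname{supp}\rho_D\subseteq F(D),\qquad \sum_D\rho_D=0,\qquad M\rho_D=0\ \text{ for all }D .$$
These conditions say exactly that $\sum_{D,w}\rho_D(w)f_{D,w}$ is the zero form.

**Lemma A.3.** *Let $M$ be generic, and suppose that $u\in A$ has no child in its district $D$. The following are equivalent.*

1. *$u$ is $n$-free in $A$.*
2. *Every stress of $A$ has $\rho_D(u)=0$.*
3. *There is a pair $(\lambda,\ell)$ at which $f_{D,u}$ equals one and all other forms of $A$ vanish.*

*Proof.* By Theorem A.1, the $n$-circuits are the minimal linearly dependent sets of forms. Each statement therefore says that $f_{D,u}$ is not in the span of the other forms. $\square$

**Lemma A.4.**

1. *In an $n$-circuit, every node that occurs does so at least twice, and every district that occurs does so at least $n+1$ times. In particular, a node that is $n$-tied in $A$ has a child in $A$.*
2. *If $u$ is $n$-tied in $A$ and $A\subseteq A'$, then $u$ is $n$-tied in $A'$.*
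3. *If $u$ is $(n+1)$-tied in $A$, then it is $n$-tied in $A$.*

*Proof.* (1) An overloaded set has $k(J)\ge2$. Removing the only incidence of a node leaves $s(J)$ unchanged and does not increase $k(J)$. Removing a district with at most $n$ incidences lowers $s(J)$ by at most $n$ and lowers $k(J)$ by one. In either case a smaller overloaded set remains, so neither case occurs in a circuit. If $u$ has no child in its district and is tied, it thus lies in the family of another district, and so has a child there.

(2) We may assume that $u$ has no child in its district $D'$ of $A'$. Let $D\subseteq D'$ be its district in $A$. By Lemma A.3, for generic $M$ there is a stress $\rho$ of $A$ with $\rho_D(u)\ne0$. Adding up the vectors $\rho_E$ over the districts $E$ of $A$ within each district of $A'$ gives a stress $\rho'$ of $A'$. Since $u$ has no child in $D'$, it lies in $F(E)$ for no $E\subseteq D'$ other than $D$. Hence $\rho'_{D'}(u)=\rho_D(u)\neq0$.

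(3) A stress for a generic matrix with $n+1$ rows is also a stress for its first $n$ rows. Apply Lemma A.3. $\square$

## B Proof of Proposition 3.3

(1) By Lemma A.4(1) and acyclicity, every node of an $n$-hedge has a directed path to the root inside the hedge. So all hedges with root $v$ lie in $\mathrm{an}(v)$. By Lemma A.4(2), their union $H_n(v)$ is an $n$-hedge.

If $A\supseteq H_n(v)$, the same lemma shows that no free node of $A\setminus\{v\}$ lies in $H_n(v)$. The procedure therefore never deletes a node of $H_n(v)$. It stops at an $n$-hedge, which must then equal $H_n(v)$.

(2) The inclusion follows from Lemma A.4(3). Each node occurs at most $k(J)$ times in $J$, so $s(J)\le p(k(J)-1)$. Thus there are no $n$-circuits for $n\ge p$.

For such $n$, a set $H\ni v$ is an $n$-hedge if and only if every node other than $v$ has a child in its own district. The last node of a district has no such child, so it must be $v$. Hence $H$ is a single district, and it is a C-tree. The converse is immediate.

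(3) We may assume that $n\le p$. By Theorem A.1, the sets without an overloaded subset are the independent sets of a matroid on at most $p^2$ incidences. An incidence lies in a circuit if and only if its removal preserves the rank. The greedy algorithm computes ranks from independence tests, so it suffices to give such a test.

Give each node capacity one and each district capacity $n$. By Hall's theorem, $J$ is independent if and only if the following holds for each $j\in J$: after adding $n$ extra copies of $j$ to $J$, every incidence can be assigned to its node or to its district without exceeding the capacities. This is a bipartite matching problem. $\square$

## C Proof of Theorem 3.5

The theorem rests on two lemmas, which we prove afterwards. Both produce a vector in
$$\mathcal R_n(v)=r_v+\operatorname{span}\{r_u:u\in H_n(v)\setminus\{v\}\},$$
an affine space that depends on $\theta$.

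**Lemma C.1.** *Let $M$ be generic. For each node $v$ there is a number $K_v\geq 1$, not depending on $\theta$, such that for every $\theta\in\Theta(M)$ some $g_v\in\mathcal R_n(v)$ satisfies $\|g_v\|_1\le K_v$. All the $K_v$ can be computed with polynomially many operations.*

**Lemma C.2.** *For each node $v$ there is a smooth map $\psi$ from the positive definite matrices to $\mathbb R^{\mathbf V}$ such that $\psi(\Sigma_\theta)\in\mathcal R_p(v)$ for all $\theta\in\Theta$.*

*Proof of Theorem 3.5.* Under $P_\theta$, the matrix $\Sigma_\theta^{-1/2}M^TM\Sigma_\theta^{-1/2}$ is Wishart with identity scale, and $\|m_u\|^2/(\Sigma_\theta)_{uu}\sim\chi_n^2$. A union bound gives $P_\theta(\theta\in\Theta(M))\ge1-\alpha$. The graph of $C^*$ is semialgebraic and hence Borel. So $C^*$ is valid.

Next we derive a recursion for $h^x$. Let $v\in\mathrm{cn}$ satisfy $H_n(v)\cap\mathbf X=\emptyset$, and let $g\in\mathcal R_n(v)$. Then $g\cdot h^x=0$, because $r_u\cdot h^x=0$ for $u\notin\mathbf X$. Also $g(v)=1$.

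Every other node $w$ in the support of $g$ precedes $v$ and lies in $H_n(v)\cup\mathrm{pa}(H_n(v))$. If $w\notin\mathbf X$, it has a directed path to $\mathbf Y$ that avoids $\mathbf X$, running through $H_n(v)$ and $v$. If in addition $h^x_w\ne0$, then $w$ is a causal node. Therefore
$$h^x_v=-\sum_{w\in\mathbf X\cup\mathrm{cn},\ w<v}g(w)\,h^x_w. \tag{C.1}$$
Note also that $\tau_{yx}=0$ for $y\in\mathbf Y\setminus\mathrm{cn}$.

(1) Let $n\ge n^*$. Then (C.1) holds for all causal nodes, and $M$ is almost surely generic. Lemma C.1 and induction along the topological order give
$$|\tau_{yx}(\theta)|\le\prod_{v\in\mathrm{cn}}K_v\qquad\text{for all }\theta\in\Theta(M).$$

(2) Let $n^*<\infty$. Then (C.1) holds with $n=p$. By Lemma C.2, it defines a smooth function $\varphi$ with $\tau(\theta)=\varphi(\Sigma_\theta)$ on $\Theta$.

For fixed $p$, both $a$ and $1/b$ equal $n+O(\sqrt n)$. If $\theta'\in\Theta(M)$, then $\Sigma_{\theta'}-M^TM/a$ is positive semidefinite. Its trace is at most $(b-1/a)\operatorname{tr}(M^TM)=O_P(n^{-1/2})$. Since $M^TM/a=\Sigma_\theta+O_P(n^{-1/2})$, we obtain
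$$\sup_{\theta'\in\Theta(M)}\|\Sigma_{\theta'}-\Sigma_\theta\|=O_P(n^{-1/2}).$$
The claim follows because $\varphi$ is Lipschitz near $\Sigma_\theta$. $\square$

*Proof of Lemma C.1.* Put $\beta^2=b\max_u\|m_u\|^2$. For $\theta\in\Theta(M)$ and any vector $g$, the definition of $\Theta(M)$ gives
$$\|Mg\|^2\le a\,g^T\Sigma_\theta g\qquad\text{and}\qquad g^T\Sigma_\theta g\le\beta^2\|g\|_1^2. \tag{C.2}$$

We use induction along the topological order, so assume the lemma for all nodes before $v$. We follow the deletion procedure of Proposition 3.3 and maintain two properties of the current set $A$.

- **(a)** $H_n(u)\subseteq A$ for every $u\in A$.
- **(b)** There is a number $\bar K$ such that for every $\theta\in\Theta(M)$, some vector $g=\sum_{u\in A}t_ur_u$ has $t_v=1$ and $\|g\|_1\le \bar K$.

For $A=\mathrm{an}(v)$, property (a) is clear. Property (b) holds with $g=e_v$ and $\bar K=1$, where $t_u$ is the total effect of $u$ on $v$.

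Now let $z\ne v$ be $n$-free in $A$, with district $D_z$. By (a) and Lemma A.4(2), $z$ lies in $H_n(u)$ for no $u\in A\setminus\{z\}$. So (a) holds for $A\setminus\{z\}$.

To preserve (b), we first bound $t_z$. For each district $D$ of $A$, put $\rho_D=\sum_{u\in D}t_ur_u$. This vector is supported on $F(D)$, and $\sum_D\rho_D=g$. Since $z$ has no child in $D_z$, we have $\rho_{D_z}(z)=t_z$.

Take $(\lambda,\ell)$ from Lemma A.3(3) for the node $z$. This pair does not depend on $\theta$, and
$$t_z=\sum_{D,w}\rho_D(w)f_{D,w}(\lambda,\ell)=g\cdot\lambda-\sum_D\langle\ell_D,M\rho_D\rangle .$$
The variables $\rho_D\cdot V=\sum_{u\in D}t_u\epsilon_u$ are uncorrelated, because no bidirected edge joins two districts of $A$. By (C.2),
$$\sum_D\|M\rho_D\|^2\le a\sum_D\rho_D^T\Sigma_\theta\rho_D=a\,g^T\Sigma_\theta g\le a\beta^2\bar K^2 .$$
The Cauchy–Schwarz inequality now gives
$$|t_z|\le\kappa \bar K,\qquad\text{where}\quad \kappa=\|\lambda\|_\infty+\beta\Big(a\sum_D\|\ell_D\|^2\Big)^{1/2}.$$

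Since $z<v$, the induction hypothesis provides $g_z\in\mathcal R_n(z)$ with $\|g_z\|_1\le K_z$. Put $g'=g-t_zg_z$. By (a), $H_n(z)\subseteq A$, and $v\notin H_n(z)$. So $g'$ is a combination of the $r_u$ with $u\in A\setminus\{z\}$, and the coefficient of $r_v$ is still one. Thus (b) holds for $A\setminus\{z\}$, with $\bar K(1+\kappa K_z)$ in place of $\bar K$.

The procedure ends at $A=H_n(v)$, and we let $K_v$ be the final value of $\bar K$. There are at most $p$ deletions for each $v$, and each requires solving one linear system of polynomial size. $\square$

*Proof of Lemma C.2.* This is a linear version of the algorithm of Tian and Pearl (2002). We follow the deletion procedure with $n=p$. For the current set $A$ we maintain smooth maps $\psi_u(\Sigma)$, $u\in A$, such that
$$\psi_u(\Sigma)\in e_u+\operatorname{span}\{e_w:w<u\}\quad\text{for all positive definite }\Sigma,$$
$$\psi_u(\Sigma_\theta)\in r_u+\operatorname{span}\{r_w:w\in A,\ w<u\}\quad\text{for all }\theta\in\Theta .$$
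For $A=\mathrm{an}(v)$ we take $\psi_u=e_u$.

Before each deletion, apply the Gram–Schmidt procedure to the $\psi_u$, in topological order, with inner product $\Sigma$ and without normalization. This is a smooth operation and preserves both properties. At $\Sigma=\Sigma_\theta$, the new $\psi_u$ is $r_u$ minus its projection onto the earlier $r_w$, $w\in A$. Vectors $r_w$ from different districts are orthogonal, so $\psi_u$ involves only the $r_w$ from the district of $u$.

Let $z$ be the node to be deleted and $D$ its district. As $z$ has no child in $D$, for $u\in D$ the coefficient of $r_z$ in $\psi_u$ equals the coordinate $\psi_u(z)$. Replace $\psi_u$ by $\psi_u-\psi_u(z)\psi_z$ for each $u\in D\setminus\{z\}$, and discard $\psi_z$. Both properties then hold for $A\setminus\{z\}$. At the end, take $\psi=\psi_v$. $\square$

## D Proof of Theorem 3.6

The theorem follows from a statement about mixtures: one distribution of the data is compatible with every value of the effect.

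**Proposition D.1.** *Let $n<n^*$. There are $x\in\mathbf X$, $y\in\mathbf Y$, $K<\infty$ and a probability measure $Q$ with a Lebesgue density on $\mathbb R^{n\times\mathbf V}$ with the following property. For every $\gamma\in\mathbb R$ and $\delta>0$, there is a prior on $\{\theta\in\Theta_K:\tau_{yx}(\theta)=\gamma\}$ under which the marginal law of $M$ is within $\delta$ of $Q$ in total variation.*

*Proof of Theorem 3.6.* (1) Let $E_\gamma$ be the event that $C(M)$ contains a matrix whose $(y,x)$ entry is at least $\gamma$. It is a projection of a Borel set and hence universally measurable.

Validity gives $P_\theta(E_\gamma)\ge1-\alpha$ whenever $\theta\in\Theta_K$ and $\tau_{yx}(\theta)=\gamma$. By Proposition D.1, $Q(E_\gamma)\ge1-\alpha$. The events decrease in $\gamma$, so their intersection $E$ has $Q(E)\ge1-\alpha$. On $E$, the set $C(M)$ is unbounded.

Since $Q$ has a density, $E$ has positive Lebesgue measure. Hence $P_\theta(E)>0$ for every $\theta\in\Theta$. Since $Q$ is a total variation limit of mixtures over $\Theta_K$, we also have $\sup_{\theta\in\Theta_K}P_\theta(E)\ge Q(E)$.

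(2) There are mixtures over the null and over the alternative that are both arbitrarily close to $Q$. They are therefore arbitrarily close to each other.

(3) We have $Q(|\hat\tau-\gamma|>R)\to1$ as $\gamma\to\infty$. Apply Proposition D.1 with large $\gamma$ and small $\delta$. $\square$

*Proof of Proposition D.1.* Choose an $n$-hedge $H$ that meets $\mathbf X$ and whose root $v$ is a causal node. Let $x$ be the last node of $H\cap\mathbf X$. Fix a directed path from $v$ to some $y\in\mathbf Y$ that avoids $\mathbf X$. It meets $H$ only in $v$, because $H\subseteq\mathrm{an}(v)$. In this proof, districts are those of $H$, and $D_0$ is the district of $v$.

**Step 1: a linear space of candidate relations.** Let $L$ be the vector space of tuples $\rho=(\rho_D)$ with $\operatorname{supp}\rho_D\subseteq F(D)$ and $\sum_D\rho_D=0$. Let $L^\circ\subseteq L$ be the open set on which $\rho_D(u)\ne0$ for all $D$ and all $u\in D\setminus\{v\}$ without a child in $D$.

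For generic $M$, each of these finitely many conditions is met by some stress, by Lemma A.3. A vector space is not a finite union of proper subspaces. Hence
$$\text{every generic }M\text{ has a stress in }L^\circ. \tag{D.1}$$
If $L=\{0\}$, then $L^\circ=L$, and Lebesgue measure on $L$ means the point mass.

We now split each $\rho_D$ among the nodes of $D$. For every $w\in F(D)$ with a child in $D$, fix one such child $\mathrm{ch}(D,w)$. Given $\rho\in L^\circ$, put $c_v=0$. For $u\in D\setminus\{v\}$, put $c_u=1$ if $u$ has a child in $D$, and $c_u=\rho_D(u)$ otherwise. For $u\in D$, define
$$q_u=c_ue_u+\sum_{w:\ \mathrm{ch}(D,w)=u}\big(\rho_D(w)-c_w\mathbf 1\{w\in D\}\big)e_w .$$
The root has no child in $H$, so it lies only in $F(D_0)$, and $\rho_{D_0}(v)=0$. Comparing coordinates gives
$$\sum_{u\in D}q_u=\rho_D,\qquad\sum_{u\in H}q_u=0. \tag{D.2}$$
For $u\ne v$, the vector $q_u$ is supported on $\{u\}\cup\mathrm{pa}(u)$, and $q_u(u)=c_u\ne0$. The vector $q_v$ is supported on $\mathrm{pa}(v)$.

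**Step 2: a family of models.** In each district, choose a spanning tree of bidirected edges and orient it arbitrarily. Attach independent standard normal variables $N_u$ to all nodes of $\mathcal G$, and $N_e$ to all tree edges. For $u\in H$, let $\zeta_u$ be the sum of the $N_e$ over tree edges entering $u$, minus the sum over tree edges leaving $u$.

On each district $D$, the map $(N_e)\mapsto(\zeta_u)_{u\in D}$ is a linear bijection onto the vectors with sum zero. For $u\neq w$, the variables $\zeta_u$ and $\zeta_w$ are uncorrelated unless a tree edge joins $u$ and $w$. (Drton et al. (2019) use error covariances of a similar kind for the likelihood threshold.)

Fix $\gamma\in\mathbb R$ and put $t=\gamma/c_x$. For $\eta\in\mathbb R$, consider the equations
$$\begin{aligned}
q_u\cdot V&=\zeta_u+\eta N_u &&\text{for } u\in H\setminus D_0,\\
q_u\cdot V&=\zeta_u &&\text{for } u\in D_0\setminus\{v\},\\
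V_v&=-t\,q_v\cdot V+t\zeta_v+N_v .
\end{aligned}$$
A node $u\neq v$ on the fixed path equals its predecessor on the path plus $N_u$. Every remaining node has $V_u=N_u$.

After dividing the first two lines by $c_u$, these are structural equations for $\mathcal G$. Errors are correlated only along tree edges. For $\eta\ne0$ their covariance matrix is positive definite. On a district other than $D_0$, this is due to the terms $\eta N_u$. On $D_0$, the variables $\zeta_u$, $u\ne v$, have a non-singular covariance matrix, and the error of $v$ contains the independent term $N_v$. So for $\eta\neq0$ we obtain a parameter $\theta(\rho,\eta)\in\Theta$.

We compute its total effect. The fixed path gives $\tau_{yx}=h^x_v$. By (D.2),
$$h^x_v=-t\,q_v\cdot h^x=t\sum_{u\in H\setminus\{v\}}q_u\cdot h^x .$$
The terms with $u\notin\mathbf X$ vanish, since $q_u=c_ur_u$. The vector $h^x$ vanishes on all nodes before $x$. So the terms with $u\in\mathbf X\setminus\{x\}$ vanish as well, and the term with $u=x$ equals $c_x$. Therefore
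$$\tau_{yx}(\theta(\rho,\eta))=tc_x=\gamma .$$

On the other hand, (D.2) and $\sum_{u\in H}\zeta_u=0$ give $-q_v\cdot V=-\zeta_v+\eta\sum_{u\in H\setminus D_0}N_u$. Hence the equation for $v$ can be replaced by
$$V_v=N_v+t\eta\sum_{u\in H\setminus D_0}N_u. \tag{D.3}$$
At $\eta=0$, the solution $V$ therefore does not depend on $\gamma$.

**Step 3: the limiting data have a density.** Let $N$ collect $n$ independent copies of all the normal variables. Write the resulting data matrix as $\Phi_\eta(\rho,N)$. Its entries are rational functions of $(\eta,\rho,N)$ without poles for $\rho\in L^\circ$.

We claim that the image of $\Phi_0$ contains every generic $M$. Take a stress $\rho\in L^\circ$ for $M$, by (D.1), and let $\xi$ be a row of $M$. For each district $D$, (D.2) gives $\sum_{u\in D}q_u\cdot\xi=\rho_D\cdot\xi=0$. So the edge variables can be chosen to make $\zeta_u=q_u\cdot\xi$ for all $u\in H$. Choose $N_v=\xi_v$. For $u\notin H$, choose $N_u$ so that $\xi$ satisfies the equation of $u$. Then $\xi$ solves the system at $\eta=0$, and the solution is unique by acyclicity. This proves the claim.

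The image of $\Phi_0$ thus has positive Lebesgue measure. By Sard's theorem, the derivative of $\Phi_0$ is surjective at some point. Its minors are rational functions, so it is surjective almost everywhere. By Lemma A.2, $\Phi_0(\rho,N)$ has a density whenever $\rho$ has a density on $L^\circ$ and is independent of $N$.

**Step 4: the prior.** Let $\Sigma(\rho,\eta)$ be the covariance matrix of $V$. Suppose that $\Sigma(\rho,0)$ has a singular principal submatrix of order at most $n$. Then the corresponding columns of $\Phi_0(\rho,N)$ are linearly dependent for all $N$. Matrices with this property form a null set. By Step 3, this can happen only for a null set of $\rho$.

By continuity, there are a closed ball $B\subseteq L^\circ$ and a number $K$ such that, for all $\rho\in B$, every principal submatrix of $\Sigma(\rho,0)$ of order at most $n$ has its eigenvalues in $[2/K,K/2]$. Let $\rho$ be uniform on $B$, and let $Q$ be the law of $\Phi_0(\rho,N)$. Then $Q$ has a density, and neither $Q$ nor $K$ depends on $\gamma$.

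For fixed $\gamma$, $\Sigma(\rho,\eta)\to\Sigma(\rho,0)$ uniformly on $B$ as $\eta\to0$. So for small $\eta\neq 0$, the law of $\theta(\rho,\eta)$ is a prior on $\{\theta\in\Theta_K:\tau_{yx}(\theta)=\gamma\}$. Under this prior, $M$ is distributed as $\Phi_\eta(\rho,N)$. By Lemma A.2, its law converges to $Q$ in total variation. $\square$

## E Proofs of the corollaries and of Example 3.8

*Proof of Corollary 3.7.* Let $S$ be a set of at most $n$ nodes. The columns of $M$ indexed by $S$ are almost surely linearly independent. On $\Theta(M)$, the smallest eigenvalue of $(\Sigma_\theta)_{SS}$ is then bounded away from zero, and all entries of $\Sigma_\theta$ are bounded. Hence the population regression coefficients of any variable on $S$ are bounded on $\Theta(M)$.

For a valid adjustment set $\mathbf Z$, the matrix $\tau$ consists of such coefficients with $S=\mathbf X\cup\mathbf Z$. In a DAG, $\tau$ is a polynomial in such coefficients with $S=\mathrm{pa}(v)$, $v\in\mathrm{cn}$. So $C^*$ is almost surely bounded at the stated sample sizes, and Theorem 3.6 gives both bounds. $\square$

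*Proof of Corollary 3.9.* Statements 1 and 2 are equivalent by Proposition 3.3(2). The proof of Theorem 3.5(2) shows that 1 implies 4, and 4 implies 3.

Suppose that 2 fails. Carry out Steps 1 and 2 of the proof of Proposition D.1 with $H$ a C-tree. Then $H=D_0$, so by (D.3) the distribution of $V$ does not depend on $\gamma$. As $\tau_{yx}=\gamma$, statement 3 fails. $\square$

*Proof of Corollary 3.10.* Marginalizing the new nodes out of a model for $\mathcal G^{(m)}$ gives a model for $\mathcal G$ with the same total effect. A valid bounded confidence set for $\mathcal G$ is therefore one for $\mathcal G^{(m)}$. The upper bound follows from Theorems 3.5 and 3.6.

For the lower bound, let $n\le m$ and $n<n^*(\mathcal G)$. Take an $n$-hedge $H$ in $\mathcal G$ that meets $\mathbf X$ and has a causal root $v$. Let $M'$ be a generic data matrix for $\mathcal G^{(m)}$, and let $M$ consist of its original columns. By (D.1), $M$ has a stress $\rho\in L^\circ$. Let $q_u$ be the vectors constructed from it, so that $\sum_{u\in D}Mq_u=0$ for each district $D$ of $H$.

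On the oriented spanning tree of $D$, choose vectors in $\mathbb R^n$ for the edges whose signed sum at each node $u$ is $Mq_u$. The $m\ge n$ columns of $M'$ that replace an edge $e$ span $\mathbb R^n$. So the vector chosen for $e$ equals $M'\nu_e$ for some $\nu_e$ supported on these new nodes.

Let $q'_u$ be $q_u$ minus the signed sum of the $\nu_e$ at $u$. Then $q_u'$ is supported on the family of $u$ in $\mathcal G^{(m)}$, and
$$M'q'_u=0,\qquad\sum_{u\in H}q'_u=0,\qquad q'_u(u)=c_u\ne0\ \text{ for }u\ne v .$$
By Lemma A.3, $H$ is an $n$-hedge in $\mathcal G^{(m)}$. The two graphs have the same causal nodes, so $n<n^*(\mathcal G^{(m)})$. $\square$

*Verification of Example 3.8.* By Lemma A.4(1), a node whose family has at most $n$ members is $n$-free. In particular, all parentless nodes can be deleted first.

(a) The families of $x$ and $y$ share $d+1$ nodes, one of which is $x$. So $x$ is $n$-tied in $\{x,y\}$ if and only if $n\le d$.

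(b) and (d) The family pairs $(w,x)$, $(w,y)$ and $(x,y)$ share $d+1$, $d$ and $1$ nodes in (b), and $d+1$, $d$ and $d+1$ nodes in (d). No node lies in all three families. The totals are $2d+2$ and $3d+2$. At the value of $n^*$ stated in Table 1, each pair shares at most $n$ nodes and the total is at most $2n$. So there is no circuit.

At $n$ one less than that value, we can select $2n+1$ shared nodes, including $w$ and $x$, with at most $n$ from each pair. Their incidences form an $n$-circuit. Hence $\{w,x,y\}$ is an $n$-hedge.

(c) For $n=2$, the node $z$ is free because its family has two members. After its deletion, $w$ has no child in the remaining set and is free. The families of $x$ and $y$ share only $x$, so $x$ is free as well.

For $n=1$, take any $u\in U_2$. The nodes $w,z,x,u$ link the families of $w,z,x,y$ in a cycle, whose incidences form a $1$-circuit. Hence $\{w,z,x,y\}$ is a $1$-hedge.

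It remains to find the smallest valid adjustment sets. In (a), all of $U_1$ is needed. In (b), (c) and (d), a valid set that omits a node of $U_2$ must contain $w$, or $z$ in (c). This opens the collider $w$, so the set must also contain all of $U_1$. In (d), all of $U_3$ is needed in addition. The sets $U_1$ in (a), $U_2$ in (b) and (c), and $U_2\cup U_3$ in (d) are valid and attain these bounds. In each case the set equals $\mathrm{pa}(y)\setminus\{x\}$, so the two bounds of Corollary 3.7 agree. $\square$
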